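# A short proof of the Wasserstein variance bound for the smoothed occupation measure of a diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Divol, Guérin, Nguyen and Tran bounded the Wasserstein fluctuations of the kernel-smoothed occupation measure of a reversible diffusion on a compact manifold. We give a short proof of their theorem that uses neither Green functions nor the spectral theory of the generator. The variance is a weighted sum of the squared entries of a matrix, and Bessel's inequality bounds this sum in all dimensions at once. The proof also removes the reversibility assumption, and the restriction $d\ge4$ for signed kernels.

## 1. The theorem

### Setting

Let $M\subset\mathbb R^m$ be a smooth, compact, connected submanifold of dimension $d\ge1$ without boundary. As in [DGNT], its volume measure $dx$ has mass $1$. Write $\rho$ for the geodesic distance, $D$ for the diameter, and $W_2$ for the quadratic Wasserstein distance associated with $\rho$. We write $\nu(f)=\int f\,d\nu$ and identify densities with measures.

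Let $\mu=p\,dx$ be a probability measure with $p\in C^1(M)$ and $0<p_{\min}\le p\le p_{\max}$. Let $\mathcal A$ be a second-order differential operator with $C^1$ coefficients and $\mathcal A1=0$. Assume that, for some $\kappa>0$ and all $f\in C^2(M)$,

$$
\mu(\mathcal Af)=0,\qquad \tfrac12\mathcal A(f^2)-f\mathcal Af\ \ge\ \kappa|\nabla f|^2. \tag{1}
$$

The generators of [DGNT] satisfy (1) with $\kappa=\kappa_{\min}$. They are also symmetric in $L^2(\mu)$, which we do not assume.

Let $(X_t)$ be the diffusion generated by $\mathcal A$ and $(P_t)$ its semigroup. The measure $\mu$ is invariant. The ultracontractivity constant $u_{\mathcal A}\ge1$ is the least constant such that $\sup_x|P_1f(x)|\le u_{\mathcal A}\,\mu(|f|)$ for all bounded measurable $f$.

Let $K:\mathbb R_+\to\mathbb R$ be Lipschitz and supported in $[0,1]$, with $\int_{\mathbb R^d}K(|v|)\,dv=1$. Using the Euclidean norm of $\mathbb R^m$, put

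$$
K_h(x,y)=\frac{K(|x-y|/h)}{\eta_h(x)},\qquad \eta_h(x)=\int_M K(|x-y|/h)\,dy,
$$

$$
\mu_T=\frac1T\int_0^T\delta_{X_t}\,dt,\qquad p_{T,h}(y)=\mu_T\big(K_h(\cdot,y)\big),\qquad p_h(y)=\mu\big(K_h(\cdot,y)\big).
$$

Both $p_{T,h}$ and $p_h$ have integral $1$. Set $\mu_h=p_h\,dy$. The estimator $\widehat\mu_{T,h}$ is $p_{T,h}\,dy$ if $p_{T,h}\ge0$, and a fixed Dirac mass $\delta_{x_0}$ otherwise. Finally, let

$$
R_d(h)=\begin{cases}1&d\le3,\\ \ln(1/h)&d=4,\\ h^{4-d}&d\ge5.\end{cases}
$$

**Theorem.** *There are positive constants $C=C(M)$, $h_0$ and $c$ with the following property. Let $T\ge2$ and $0<h\le h_0$, and assume one of:*

* *(a) $K\ge0$. In this case $h_0=h_0(M,K)$.*
* *(b) $Th^d\ge c\ln T$. In this case $h_0=h_0(M,K,p_{\min},\|p\|_{C^1})$ and $c=c(M,K,p_{\min},p_{\max},\kappa)$.*

*Then*

$$
\sup_{x\in M}\mathbb E_x\big[W_2^2(\widehat\mu_{T,h},\mu_h)\big]\ \le\ C\Big(1+\frac1\kappa\Big)\frac{u_{\mathcal A}\,p_{\max}^2}{p_{\min}^2}\,\|K\|_\infty^2\,\frac{R_d(h)}{T}.
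$$

For symmetric $\mathcal A$, $p\in C^2$, and $d\ge4$ in case (b), this is the main theorem of [DGNT] (Theorem 2.3), with their constant $c_0$ equal to $C(1+1/\kappa)$.

Their statement lists only $M$ among the parameters of $c_0$. This is an omission: the factor $1/\kappa_{\min}$ appears in their proof (Section 4.2), and Section 4 below shows that the bound is false with a constant independent of $\kappa$.

### Previous work

For Langevin diffusions, Wang and Zhu [WZ] proved that $\mathbb E\,W_2^2(\mu_T,\mu)$ is at most of order $T^{-1}$, $T^{-1}\ln T$ and $T^{-2/(d-2)}$ for $d\le3$, $d=4$ and $d\ge5$ respectively. Wang, Wu and Zhu [WWZ] obtained sharp rates for non-symmetric diffusions. More general ergodic processes are treated in [SWWZ, PP]. These results all concern the unsmoothed measure $\mu_T$.

Divol [D] studied kernel smoothing on manifolds for independent samples, and [DGNT] carried it over to diffusions. To my knowledge, theirs is the only existing proof of the theorem. It occupies Sections 3–5 and much of Appendices A and B of their paper.

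### What is new

We keep three devices from [DGNT]: comparison of $W_2$ with the $H^{-1}$ norm (in the spirit of [AST]), a covering argument, and a shift of the path by one unit of time. The estimates between these steps are replaced.

1. **The variance.** In [DGNT] it is expanded into four products of Green potentials, which are estimated near and far from the diagonal using pointwise bounds on the Green function. This is written out for $d\ge5$, and the other dimensions are left to the reader. Here Lemma 1 does this job for every $d$. Its use is the main new point.
2. **The generator.** We do not need self-adjointness, eigenfunctions of $\mathcal A$, or a comparison of $(-\mathcal A)^{-1/2}$ with $(-\Delta)^{-1/2}$. One differential inequality (Lemma 2) gives both the second moments and the tails.
3. **Positivity of $p_{T,h}$.** In [DGNT] this takes an imported Bernstein inequality, a second Green function computation, and a further lemma for non-stationary starts. Under the hypothesis of the theorem, Poincaré's inequality is enough, and the starting point is handled once.

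The three lemmas are elementary and are proved in full. Lemmas 2 and 3 are known in substance and are credited where they appear.

### Background used

Let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $-\Delta$ on $M$, with an orthonormal eigenbasis $(\phi_j)$ of $L^2(dx)$. Norms $\|\cdot\|_q$ and the product $\langle\cdot,\cdot\rangle$ refer to $dx$. Define

$$
\|f\|_{-1}^2=\sum_{j\ge1}\frac{\langle f,\phi_j\rangle^2}{\lambda_j}\ \le\ \frac{\|f\|_2^2}{\lambda_1}.
$$

If $\int f\,dx=0$, then $|\langle f,w\rangle|\le\|f\|_{-1}\|\nabla w\|_2$ by Cauchy–Schwarz. Besides elementary Riemannian geometry, we use two textbook facts.

* **Weyl's bound** [Ch]. There is $c_M>0$ such that $\lambda_j\ge c_M\,j^{2/d}$ for all $j\ge1$.
* **The Feynman–Kac formula.** For Lipschitz $V$, the function $w_t(x)=\mathbb E_x\exp\int_0^tV(X_s)\,ds$ is the classical solution of $\partial_tw=\mathcal Aw+Vw$ with $w_0=1$.

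Below, $C$ denotes constants depending only on $M$, and $a=\kappa p_{\min}$.

## 2. Three lemmas

If one smooths with the semigroup of a reversible diffusion, as in [WZ], everything is diagonal and the variance is controlled by a sum of inverse squared eigenvalues. The kernel $K_h$ need not commute with $\Delta$ or with $\mathcal A$. The first lemma shows that the same kind of bound holds anyway.

**Lemma 1.** *Let $N\ge1$ be an integer. Let $S$ be a continuous function on $M\times M$ with*

$$
|S|\le LN,\qquad \sup_y\int|S(x,y)|\,dx\le L,\qquad \sup_x\int|S(x,y)|\,dy\le L.
$$

*Then the coefficients $s_{ij}=\iint S(x,y)\phi_i(x)\phi_j(y)\,dx\,dy$ satisfy*

$$
\sum_{i,j\ge1}\frac{s_{ij}^2}{\lambda_i\lambda_j}\ \le\ 2L^2\sum_{i=1}^N\frac1{\lambda_i^2}.
$$

*Proof.* We have $(\lambda_i\lambda_j)^{-1}\le\frac12(\lambda_i^{-2}+\lambda_j^{-2})$, and the hypotheses are symmetric in $x$ and $y$. So it suffices to bound $\sum_{i\ge1} r_i\lambda_i^{-2}$, where $r_i=\sum_{j\ge1}s_{ij}^2$. By Bessel's inequality and then Cauchy–Schwarz (Schur's test),

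$$
r_i\le\int\Big(\int S(x,y)\phi_i(x)\,dx\Big)^2dy\le L\iint|S(x,y)|\,\phi_i(x)^2\,dx\,dy\le L^2.
$$

Bessel's inequality on $M\times M$ gives $\sum_ir_i\le\iint S^2\le NL^2$. Use the first bound for $i\le N$ and the second for $i>N$:

$$
\sum_{i\ge1}\frac{r_i}{\lambda_i^2}\le L^2\sum_{i=1}^N\frac1{\lambda_i^2}+\frac{NL^2}{\lambda_N^2}\le2L^2\sum_{i=1}^N\frac1{\lambda_i^2}.\qquad\square
$$

The next lemma is a form of Lezaud's inequality [Lez]. The proof combines the energy argument of Wu [Wu] with the splitting of $\mu(Vw^2)$ in [GGW, §2.1].

**Lemma 2.** *Let $V$ be Lipschitz with $\mu(V)=0$, and let $\sigma=\|pV\|_{-1}$.*

* *(i) If $p_{\max}\|V\|_\infty\le a\lambda_1/2$, then $\mathbb E_\mu\, e^{T\mu_T(V)}\le e^{2\sigma^2T/a}$.*
* *(ii) Without any size condition, $\mathbb E_\mu[\mu_T(V)^2]\le4\sigma^2/(aT)$.*

*Proof.* (i) Let $w=w_t$ be the Feynman–Kac solution and $\bar w=\mu(w)$. By (1), $\mu(w\mathcal Aw)\le-a\|\nabla w\|_2^2$. Poincaré's inequality gives

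$$
\mu\big((w-\bar w)^2\big)\le p_{\max}\Big\|w-\int w\,dx\Big\|_2^2\le\frac{p_{\max}}{\lambda_1}\|\nabla w\|_2^2.
$$

Since $\mu(V)=0$, it follows that

$$
\mu(Vw^2)=2\bar w\,\langle pV,w\rangle+\mu\big(V(w-\bar w)^2\big)\le2|\bar w|\,\sigma\|\nabla w\|_2+\frac a2\|\nabla w\|_2^2.
$$

Therefore

$$
\frac12\frac{d}{dt}\mu(w^2)\le2|\bar w|\,\sigma\|\nabla w\|_2-\frac a2\|\nabla w\|_2^2\le\frac{2\sigma^2}a\,\bar w^2\le\frac{2\sigma^2}a\,\mu(w^2).
$$

By Gronwall's lemma, $\mathbb E_\mu e^{T\mu_T(V)}=\mu(w_T)\le\mu(w_T^2)^{1/2}\le e^{2\sigma^2T/a}$.

(ii) Under $\mathbb P_\mu$, the variable $Y=T\mu_T(V)$ is bounded and centred. For small $\theta$, part (i) gives $\mathbb E_\mu e^{\theta Y}\le e^{2\theta^2\sigma^2T/a}$. Comparing the terms of order $\theta^2$ gives $\mathbb E_\mu Y^2\le4\sigma^2T/a$. $\square$

The second inequality below is due to Peyre [P]. We prove it by the flow argument of [BB] with a change of time, as in [Led].

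**Lemma 3.** *Let $f,g$ be continuous probability densities. Then $W_2^2(f,g)\le\frac12D^2\|f-g\|_1$. If $\min f>0$, then also*

$$
W_2^2(f,g)\le\frac4{\min f}\,\|f-g\|_{-1}^2.
$$

*Proof.* For the first bound, leave the common mass $\min(f,g)$ in place and move the rest arbitrarily.

By the first bound, both sides of the second are continuous under uniform approximation. So we may assume that $f$ and $g$ are smooth and positive. Solve $-\Delta v=g-f$, so that $\|\nabla v\|_2=\|f-g\|_{-1}$. For $t\in[0,1]$, set

$$
q_t=t^2f+(1-t^2)g,\qquad \xi_t=-2t\,\nabla v/q_t.
$$

Then $\partial_tq_t+\operatorname{div}(q_t\xi_t)=0$, so the flow of $\xi_t$ carries $g=q_0$ to $q_t$. At time $1$ it couples $g$ with $f$. Since $q_t\ge t^2\min f$,

$$
W_2^2(f,g)\le\int_0^1\!\!\int|\xi_t|^2q_t\,dx\,dt=\int_0^1\!\!\int\frac{4t^2|\nabla v|^2}{q_t}\,dx\,dt\le\frac{4\|\nabla v\|_2^2}{\min f}.\qquad\square
$$

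## 3. Proof of the theorem

### Step 0. Size of the kernel

Use normal coordinates $y=\exp_x(hv)$. Since $|x-y|\le\rho(x,y)\le C|x-y|$, the set $\{y:|x-y|\le h\}$ corresponds to bounded $v$. For bounded $v$ we have $|x-y|/h=|v|+O(h)$ and $dy=h^d(1+O(h))\,dv$, uniformly in $x$. So this set has volume at most $Ch^d$, and

$$
\eta_h=h^d(1+O(h)).
$$

Replacing $\eta_h(x)$ by $\eta_h(y)$ in $K_h$ then gives $\int K_h(x,y)\,dx=1+O(h)$. The implied constants depend only on $M$ and $K$.

Choose $h_0(M,K)\le1/3$ so that $\eta_h\ge h^d/2$ and $\int K_h(x,y)\,dx\ge3/4$ for $h\le h_0$. Then $K_h$ is Lipschitz on $M\times M$ and, with $B=C\|K\|_\infty$,

$$
|K_h|\le Bh^{-d},\qquad\int|K_h(x,y)|\,dx\le B,\qquad\int|K_h(x,y)|\,dy\le B. \tag{2}
$$

Note that $B\ge1$, because $\int K_h(x,y)\,dy=1$.

In case (a), $p_h\ge\frac34p_{\min}$. In case (b), writing $p(x)=p(y)+(p(x)-p(y))$ gives $p_h(y)\ge\frac34p_{\min}-CB\|\nabla p\|_\infty h$. After decreasing $h_0$ in case (b), we have in both cases

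$$
p_h\ge p_{\min}/2. \tag{3}
$$

Set

$$
F(x,y)=K_h(x,y)-p_h(y),\qquad S(x,y)=p(x)F(x,y),\qquad Z=p_{T,h}-p_h,\qquad L=2Bp_{\max}.
$$

Thus $\mu(F(\cdot,y))=0$ and $Z(y)=\mu_T(F(\cdot,y))$. By (2), the density $p_h$ is at most $B\min(h^{-d},p_{\max})$. Hence

$$
|S|\le p_{\max}|F|\le Lh^{-d},\qquad\int|S(x,y)|\,dx\le L,\qquad\int|S(x,y)|\,dy\le L. \tag{4}
$$

### Step 1. The stationary variance

Let $V_j(x)=\int F(x,y)\phi_j(y)\,dy$. Then $\mu(V_j)=0$ and $\langle Z,\phi_j\rangle=\mu_T(V_j)$. In the notation of Lemma 1, $\|pV_j\|_{-1}^2=\sum_{i\ge1}s_{ij}^2/\lambda_i$. Apply Lemma 2(ii), then Lemma 1 with $N=\lceil h^{-d}\rceil$ and Weyl's bound:

$$
\mathbb E_\mu\|Z\|_{-1}^2=\sum_{j\ge1}\frac{\mathbb E_\mu[\mu_T(V_j)^2]}{\lambda_j}\le\frac4{aT}\sum_{i,j\ge1}\frac{s_{ij}^2}{\lambda_i\lambda_j}\le\frac{CL^2}{aT}\sum_{i=1}^Ni^{-4/d}\le\frac{CL^2}{aT}\,R_d(h). \tag{5}
$$

The three regimes of the theorem are the three behaviours of the last sum.

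### Step 2. Positivity (case (b) only)

Let $\delta=p_{\min}/8$ and $\varepsilon=a\lambda_1\delta/(4L^2)$. Fix $y$ and take $V=-\varepsilon h^dF(\cdot,y)$. By (4), $p_{\max}\|V\|_\infty\le\varepsilon L\le a\lambda_1/2$, and

$$
\frac2a\|pV\|_{-1}^2\le\frac{2\varepsilon^2h^{2d}}{a\lambda_1}\int S(x,y)^2\,dx\le\frac{2\varepsilon^2L^2h^d}{a\lambda_1}=\frac{\varepsilon\delta h^d}2.
$$

Markov's inequality and Lemma 2(i) give

$$
\mathbb P_\mu\big(Z(y)\le-\delta\big)\le e^{-\varepsilon\delta Th^d}\,\mathbb E_\mu e^{T\mu_T(V)}\le e^{-\varepsilon\delta Th^d/2}\le T^{-c\varepsilon\delta/2}.
$$

Require $c\ge 8B/(p_{\min}\ln2)$, so that

$$
Th^d\ge8B/p_{\min}\ge1. \tag{6}
$$

The function $Z$ is then Lipschitz with constant $4\operatorname{Lip}(K)h^{-d-1}\le4\operatorname{Lip}(K)T^2$. Cover $M$ by at most $C_1T^{2d}$ balls of radius $\delta/(4\operatorname{Lip}(K)T^2)$, where $C_1=C_1(M,K,p_{\min})\ge1$. If $\min Z<-2\delta$, then $Z\le-\delta$ at one of the centres. Require also $c\varepsilon\delta/2\ge2d+1+\log_2C_1$. Since $T\ge2$, we get

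$$
\mathbb P_\mu\big(\min Z<-p_{\min}/4\big)\le C_1T^{2d-c\varepsilon\delta/2}\le1/T. \tag{7}
$$

Both requirements on $c$ involve only $M,K,p_{\min},p_{\max}$ and $\kappa$.

### Step 3. An arbitrary starting point

A tilde denotes a quantity computed from the shifted path $(X_{1+t})_{t\ge0}$. For every bounded path functional $\Phi\ge0$, the Markov property and the definition of $u_{\mathcal A}$ give

$$
\mathbb E_x\widetilde\Phi=\mathbb E_x\big[\mathbb E_{X_1}\Phi\big]\le u_{\mathcal A}\,\mathbb E_\mu\Phi. \tag{8}
$$

Also $p_{T,h}-\widetilde p_{T,h}=\frac1T\big(\int_0^1-\int_T^{T+1}\big)K_h(X_t,\cdot)\,dt$. So (2) yields

$$
\|p_{T,h}-\widetilde p_{T,h}\|_1\le\frac{2B}T,\qquad\|p_{T,h}-\widetilde p_{T,h}\|_\infty\le\frac{2B}{Th^d}. \tag{9}
$$

Let $G$ be the event that $p_{T,h}$ and $\widetilde p_{T,h}$ are both nonnegative. In case (a), $G$ always holds. In case (b), it holds whenever $\min\widetilde Z\ge-p_{\min}/4$. Indeed, then $\widetilde p_{T,h}\ge p_{\min}/4$ by (3), and $p_{T,h}\ge0$ by (6) and (9). By (7) and (8), we therefore have $\mathbb P_x(G^c)\le u_{\mathcal A}/T$ in both cases.

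On $G$, use the triangle inequality through $\widetilde p_{T,h}$ and the two bounds of Lemma 3, together with (9) and (3). Off $G$, use $W_2\le D$. This gives

$$
W_2^2(\widehat\mu_{T,h},\mu_h)\le\frac{2BD^2}T+\frac{16}{p_{\min}}\|\widetilde Z\|_{-1}^2+D^2\mathbf 1_{G^c}.
$$

Take expectations, apply (8) and (5), and substitute $a=\kappa p_{\min}$ and $L=2Bp_{\max}$:

$$
\mathbb E_x\big[W_2^2(\widehat\mu_{T,h},\mu_h)\big]\le\frac{(2B+u_{\mathcal A})D^2}T+\frac{C\,u_{\mathcal A}B^2p_{\max}^2}{\kappa\,p_{\min}^2}\,\frac{R_d(h)}T.
$$

Each of $B$, $u_{\mathcal A}$, $p_{\max}/p_{\min}$ and $R_d(h)$ is at least $1$, and $B=C\|K\|_\infty$. The theorem follows. $\blacksquare$

## 4. Complements

Nothing in this section is used in the proof above.

### The constant must depend on $\kappa$

Take $M=(\mathbb R/\mathbb Z)^d$, embedded isometrically as a product of circles, with origin $x_0$. Let $p=1$ and

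$$
\mathcal A=\kappa\,\partial_1^2+\partial_2^2+\dots+\partial_d^2,\qquad0<\kappa\le1.
$$

This operator satisfies all the assumptions of [DGNT]. Expanding the transition density in a Fourier series gives $u_{\mathcal A}\le C\sum_{k\in\mathbb Z}e^{-4\pi^2\kappa k^2}\le C\kappa^{-1/2}$.

Let $f(y)=\cos2\pi y_1$. Here $K_h(x,y)$ is an even function of $x-y$ on the torus. So $\mu_h=\mu$ and $\int K_h(x,y)f(y)\,dy=\beta_hf(x)$, where $\beta_h\to1$ as $h\to0$. Fix $h\le h_0$ with $\beta_h\ge1/2$. This choice does not depend on $\kappa$.

The number $\widehat\mu_{T,h}(f)$ equals either $\beta_h\mu_T(f)$ or $f(x_0)=1$. In both cases its modulus is at least $|\mu_T(f)|/2$. Since $f$ is $2\pi$-Lipschitz and $\mu_h(f)=0$,

$$
W_2(\widehat\mu_{T,h},\mu_h)\ge\frac{|\mu_T(f)|}{4\pi}.
$$

Now $\mathbb E_\mu[f(X_s)f(X_t)]=\frac12e^{-4\pi^2\kappa|t-s|}$, so $T\,\mathbb E_\mu[\mu_T(f)^2]\to1/(4\pi^2\kappa)$. Hence

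$$
\liminf_{T\to\infty}\ T\sup_x\mathbb E_x\big[W_2^2(\widehat\mu_{T,h},\mu_h)\big]\ge\frac1{64\pi^4\kappa}.
$$

Condition (b) holds for all large $T$. A constant $c_0$ independent of $\kappa$ would therefore make the left side $O(\kappa^{-1/2})$, which is impossible as $\kappa\to0$. This applies in every dimension and to every kernel.

### Rates of estimation

The two corollaries of the theorem in [DGNT] follow as they do there, now without reversibility. In this paragraph, implied constants are independent of $T$ and $h$.

For $K\ge0$, smoothing moves mass by at most $Ch$. Hence $\mathbb E_xW_2^2(\mu_T,\mu)\lesssim h^2+R_d(h)/T$. The choice $h=h_0T^{-1/\max(2,d-2)}$ gives the rates of [WZ] for every generator satisfying (1).

Now let $d\ge5$ and $p\in H^\ell(M)$ with $\ell\ge2$. For a kernel of sufficiently high order, Divol's deterministic bias estimate gives $\|p_h-p\|_{-1}\lesssim h^{\ell+1}$ (see [D], as recalled in [DGNT, Appendix A.2]). The choice $h=h_0T^{-1/(2\ell+d-2)}$ satisfies (b) for large $T$. Lemma 3 and the theorem then give

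$$
\sup_x\mathbb E_x\big[W_2^2(\widehat\mu_{T,h},\mu)\big]\lesssim T^{-\frac{2\ell+2}{2\ell+d-2}}.
$$

The matching minimax lower bound is a separate result [DGNT, Proposition 2.6], which we do not reprove.
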